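\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\CC}{\mathfrak{C}}

\begin{document}
\setcounter{section}{-1}

\centerline{{\bf AN $\aleph_0$-CATEGORICAL NIP THEORY IN A FINITE LANGUAGE}}
\centerline{{\bf WHICH IS NOT G-COMPACT}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We construct a one-sorted $\aleph_0$-categorical NIP theory in a finite
relational language which is not G-compact. Its Lascar group can be
prescribed to be any countable product of finite groups modulo the
sequences of bounded invariant word length. We also determine all Lascar
groups of countable theories.

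\section{Introduction}

The Galois group of a complete theory and the notion of G-compactness are
due to Lascar \cite{las}. Theories which are not G-compact first appeared
in \cite{clpz}, and Ivanov \cite{iv1} found a one-sorted
$\aleph_0$-categorical one. We strengthen Ivanov's theorem as follows.

\begin{quote}
There is a one-sorted $\aleph_0$-categorical theory in a finite relational
language which has NIP and is not G-compact. Given finite groups $F_n$
with conjugation invariant word norms, its Lascar group can be chosen to be
$\prod F_n$ modulo the bounded sequences (Theorem \ref{main}).
\end{quote}

\noindent
NIP cannot be replaced by stability, since simple theories are G-compact
\cite{kp}. The proof gives two further results. Every many-sorted
$\aleph_0$-categorical theory can be put into one sort and a finite
language without changing its Lascar group and without losing NIP or
stability (Theorem \ref{transfer}). And the Lascar groups of countable
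theories are exactly the quotients of compact metrizable groups by
$F_\sigma$ normal subgroups (Theorem \ref{all}).
\bigskip

Our theories are complete and have countable, possibly many-sorted,
languages; $\CC$ is a saturated monster model. A many-sorted theory is
$\aleph_0$-categorical if it has finitely many types in each finite tuple
of variables. An automorphism of $\CC$ is {\em Lascar strong} if it is a
product of automorphisms each of which fixes a small model pointwise. The
{\em Lascar group} $\Gal_L(T)$ is $\mathrm{Aut}(\CC)$ modulo these. For
countable tuples, $d(a,b)$ is the least length $k$ of a chain
$a=a_0,\dots,a_k=b$ in which neighbours have the same type over some model.

We use the following facts from \cite{clpz} and \cite{zie}. Let $m$
enumerate a countable model $M$, and let $S_m(M)$ be the space of types over
$M$ extending $\tp(m)$. An automorphism $g$ is Lascar strong if and only if
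$d(m,gm)<\infty$. Sending $\tp(gm/M)$ to the class of $g$ defines a map
$S_m(M)\to\Gal_L(T)$, and $\Gal_L(T)$ carries the quotient topology. This
topological group does not depend on $M$ and is unchanged by adding
imaginary sorts. Its quotient by the closure of the identity is
$\Gal_{KP}(T)$, and $T$ is {\em G-compact} when $\Gal_L(T)$ is Hausdorff.

We call a subset $C$ of a group {\em normal} if it contains $1$ and is
closed under inverses and conjugation. Then $C^k$ denotes the set of
products of $k$ elements of $C$, and $\langle C\rangle=\bigcup_k C^k$.
\bigskip

The circle example of \cite{clpz} is $\aleph_0$-categorical and NIP, but it
has infinitely many sorts. Ivanov \cite{iv1} merges the sorts by means of
generic equivalence relations on tuples. Casanovas, Pel\'aez and Ziegler
\cite{cpz} showed that this can be done for every many-sorted
$\aleph_0$-categorical theory. A finite language can be reached by
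Hrushovski's encoding (see \cite[Section 7.4]{hod}, and \cite{iv2} for
G-compactness in finite languages). Both devices introduce the independence
property; the theory underlying \cite{cpz} even has $\mathrm{TP}_2$. We know
of no earlier one-sorted $\aleph_0$-categorical NIP example in any language.

We replace the generic relations by labels on a sparse graph. The graph is a
variant of Hrushovski's stable $\aleph_0$-categorical pseudoplane
\cite{hr1}. Its predimension calculus, including the idea of Lemma
\ref{local}, is standard \cite{her,wag,bbhs}. The new ingredient is a family
of finite graphs which no amalgam can split, and which can therefore carry
labels.

To prescribe the group we use trees in place of circles. Bounded cocycles
supported at the median of three points are known from the work of Duchesne
and Monod \cite{dm}, and the link between Lascar groups and
quasi-homomorphisms is developed by Hrushovski in \cite{hr2}. Krupi\'nski
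and Rzepecki \cite{kr} proved that the Lascar group of a countable theory is
a quotient of the form stated above; our contribution is the converse. The
Hausdorff case of the converse is known \cite{clpz,zie}, and from it we
borrow the use of real closed fields.

Section 1 contains the tree construction in its simplest form. Section 2
proves the main theorem. Section 3 treats arbitrary compact metrizable
groups.

\section{Trees}

A {\em tree set} is a set $P$ with a relation $xy|zw$ such that each finite
non-empty $A\subseteq P$ is the set of leaves of a finite tree $t(A)$ with
inner vertices of degree $3$, in which $xy|zw$ means that the paths $[x,y]$
and $[z,w]$ are disjoint. These are the binary branching $D$-sets of
\cite{an}. The tree $t(A)$ is unique. If $|A|\ge2$ and $x\notin A$, then
$t(A\cup\{x\})$ arises by subdividing one edge $e$ of $t(A)$ and joining $x$
to the new vertex. We say that $x$ is {\em attached} to $e$.

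Let $C$ be a normal subset of a group $F$. An {\em $(F,C)$-bundle} consists
of a set $X$ with a free right action of $F$, a tree set structure on $X/F$,
and a function $h:X^2\to F$, such that
\begin{itemize}
\item[(B1)] $h(u,u)=1$, $h(v,u)=h(u,v)^{-1}$ and $h(ua,vb)=a^{-1}h(u,v)b$;
\item[(B2)] $h(u,v)h(v,w)h(w,u)\in C$;
\item[(B3)] if $uv|wz$, then $h(u,w)h(w,v)=h(u,z)h(z,v)$.
\end{itemize}
The orbits are called {\em fibres}, and tree notions are applied to points
through their fibres. A bundle is {\em finite} if it has finitely many
fibres.

Finite bundles can be produced as follows. Take a finite tree as above and a
chosen point in each fibre. For ordered pairs of distinct adjacent edges
take $\tau(e,e')=\tau(e',e)^{-1}\in F$, so that
$\tau(e,e')\tau(e',e'')\tau(e'',e)\in C$ at each inner vertex. On chosen
points let $h$ be the product of the $\tau$'s along the connecting path, and
extend $h$ by (B1). The product in (B2) is trivial or conjugate to the
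product around the median. In (B3) the four paths involved share an edge,
and both sides cancel to the same expression. So this is a bundle, and we
call these data a {\em presentation} of it.

\begin{lem}\label{ext}
Let $A$ be a finite bundle with at least two fibres.

(i) Let $y,z\in A$ lie on different sides of an edge $e$ of $t(A)$, and let
$a,b\in F$ satisfy $ab\,h(z,y)\in C$. There is a unique bundle $A\cup xF$
extending $A$ in which $x$ is attached to $e$, $h(y,x)=a$ and $h(x,z)=b$.

(ii) $A$ has a presentation in which any given point is a chosen point.
\end{lem}

{\em Proof.} If $v$ is on the side of $y$ and $w$ is on the side of $z$,
then $yv|xz$ and $zw|xy$. So (B3) forces
\begin{equation}\label{forced}
h(x,v)=a^{-1}h(y,z)h(z,v),\qquad h(x,w)=b\,h(z,y)h(y,w).
\end{equation}
This proves uniqueness. Suppose that $A$ has a presentation. Write
$h(y,z)=ss'$, where $s$ is the part of the product from $y$ to $e$ and $s'$
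is the part from $e$ to $z$. Divide $e$ into $e'$, on the side of $y$, and
$e''$. Let $e_x$ be the new edge, and put
$$\tau(e',e'')=1,\qquad \tau(e',e_x)=s^{-1}a,\qquad \tau(e_x,e'')=bs'^{-1}.$$
The product around the new vertex is $s^{-1}ab\,h(z,y)s\in C$, so this
presents the required extension. A bundle with two fibres is presented by
any two points in different fibres with $h=1$. By uniqueness and induction,
(ii) holds for all $A$, and hence so does (i). $\square$
\bigskip

Let $A$ and $B$ be finite bundles, each with at least two fibres, which have
just the fibre of $u$ in common. Identify the leaves $u$ of $t(A)$ and
$t(B)$ to one inner vertex, and join a new leaf $u$ to it. Take
presentations in which $u$ is chosen and put $\tau=1$ at the new vertex.
This makes $A\cup B$ a bundle in which
\begin{equation}\label{apart}
h(v,w)=h(v,u)h(u,w)\qquad(v\in A,\ w\in B).
\end{equation}
We say that $A$ and $B$ are {\em apart over} $u$. Infinite bundles are apart
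over $u$ if their finite parts containing $u$ are. In either case the
structure of $A\cup B$ is determined by those of $A$ and $B$ over $u$.

For finite $F$ we use a function symbol for each element of $F$, the tree
relation, and the relations $h(u,v)=a$.

\begin{lem}\label{finite}
For finite $F$ the finite $(F,C)$-bundles form a Fra\"iss\'e class. The
theory $T(F,C)$ of its limit is $\aleph_0$-categorical and NIP, and has a
unique $1$-type. Moreover:

(i) tuples with the same type over a point have the same type over a model;

(ii) if $h(u,v)\in C$, there are points $w,z,z'$ with
$u\equiv_z w\equiv_{z'}v$.
\end{lem}

{\em Proof.} It is enough to amalgamate two extensions of $A$ by one fibre.
If $A$ has at most one fibre, they are isomorphic over $A$. Otherwise apply
Lemma \ref{ext} to attach the second new fibre to the first extension, using
its original edge of $t(A)$, or a half of that edge, and its original
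$y,z,a,b$. Thus the limit exists, is $\aleph_0$-categorical, and eliminates
quantifiers. All single fibres are isomorphic as pointed bundles, so there
is one $1$-type. Over $k\ge2$ fibres there are at most $k|F|+(2k-3)|F|^2$
types of a point. This linear bound implies NIP.

(i) Let $a\equiv_u a'$. By compactness there is a model $B\ni u$ which is
apart over $u$ from the bundle generated by $u,a,a'$. Then $a\equiv_B a'$.

(ii) If $u,v$ are in different fibres, Lemma \ref{ext} gives $z$ in a third
fibre with $h(z,u)=h(z,v)=1$. Then $u\equiv_z v$, and we take $w=v$.
Otherwise take $w$ in another fibre with $h(u,w)=1$. Then $h(w,v)\in C$, and
the first case applies to $(u,w)$ and to $(w,v)$. $\square$
\bigskip

The next lemma computes the Lascar group both here and in Section 3.

\begin{lem}\label{crit}
Let $p$ be a complete type over $\emptyset$ of a countable tuple in a theory
$T$. Let $C$ be a normal subset of a compact Hausdorff group $K$, and let
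$h:p(\CC)^2\to K$ be such that $h(u,v)$ is a continuous function of
$\tp(u,v)$. Assume:
\begin{itemize}
\item[(a)] $h(u,u)=1$, $h(v,u)=h(u,v)^{-1}$ and $h(u,v)h(v,w)h(w,u)\in C$;
\item[(b)] for all $u,v$ and $a\in K$ there is $w$ with $h(u,w)=a$ and
$h(w,v)=a^{-1}h(u,v)$;
\item[(c)] every automorphism fixing a realization of $p$ is Lascar strong;
\item[(d)] if $h(u,v)\in C$, some Lascar strong automorphism takes $u$ to $v$.
\end{itemize}
Then $\Gal_L(T)\cong K/\langle C\rangle$ as topological groups.
\end{lem}

{\em Proof.} Fix $u\models p$ and put $\theta(g)=h(u,gu)$. Applying (a) to
$u,gu,gg'u$ gives $\theta(gg')\in C\theta(g)\theta(g')$. So $\theta$ induces
a homomorphism $\mathrm{Aut}(\CC)\to K/\langle C\rangle$. By (b), $\theta$
is onto $K$.

Let $g$ fix a model $M$. Take $v\models p$ whose type over $M,u,gu$ is
finitely satisfiable in $M$. Then $u\equiv_v gu$, so $h(u,v)=h(gu,v)$, and
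(a) gives $\theta(g)\in C$. Hence Lascar strong automorphisms lie in the
kernel.

Conversely, let $\theta(g)=c_1\cdots c_k$ with $c_i\in C$. By (b) there are
$u=w_0,\dots,w_k=gu$ with $h(w_{i-1},w_i)=c_i$. By (d) there is a Lascar
strong $g'$ with $g'u=gu$. By (c), $g'^{-1}g$ is Lascar strong, and so is
$g$.

Finally, let $m$ enumerate a countable model $M$ containing $u$. The map
$\tp(gm/M)\mapsto\theta(g)$ is a continuous surjection of compact Hausdorff
spaces, hence a quotient map. So both groups carry the quotient topology
from $S_m(M)$. $\square$

\begin{prop}\label{prod}
Let $C_n$ be a normal subset of a finite group $F_n$, for $n\ge1$. The
many-sorted disjoint union $T$ of the theories $T(F_n,C_n)$ is
$\aleph_0$-categorical and NIP, and
$$\Gal_L(T)\cong\prod_nF_n\Big/\bigcup_k\prod_nC_n^k .$$
\end{prop}

{\em Proof.} A formula of $T$ is a Boolean combination of formulas in single
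sorts, so $T$ is $\aleph_0$-categorical and NIP. Apply Lemma \ref{crit} with
$K=\prod F_n$ and $C=\prod C_n$. Let $p$ be the type of a sequence with one
point in each sort, and define $h$ coordinatewise. Condition (a) follows
from (B1) and (B2), and for (b) take $w=ua$. If $g$ fixes a realization of
$p$ and $m$ enumerates a model, then Lemma \ref{finite}(i), used in every
sort, gives $d(m,gm)\le1$. This is (c). Condition (d) follows from (c) and
Lemma \ref{finite}(ii), again used in every sort. $\square$

\section{The main construction}

We first fix a predimension. For irrational $\beta$ put
$$\eta(n)=\min\{\beta-a/b:\ a,b\in\mathbb Z,\ 1\le b\le n,\ a/b<\beta\}.$$
This is a non-increasing function with $0<\eta(n)\le1/n$. We take
$\beta=5-\sum_k1/s_k$, where $s_1=4$ and $s_{k+1}=2^{s_k^2}$. Then $\beta$
is irrational and $9/2<\beta<5$. The $k$-th partial sum has denominator
$s_k$ and exceeds $\beta$ by less than $2/s_{k+1}$. Hence
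$\eta(n)\ge1/(2ns_k)$ for $n\le s_{k+1}/(4s_k)$, and it follows that
$\sum\eta(n)=\infty$. So
$$f(n)=\tfrac1{12}\sum_{k=1}^n\eta(k)$$
is increasing and unbounded, and $f(n)\le\sqrt n/6$.

By a {\em graph} we mean a structure with binary relations $E_1,E_2$ and
unary relations $U,V$. The pairs in $E_1$ and $E_2$ are its {\em edges}.
Subsets carry the induced structure. For finite $A$ let
$$\delta(A)=\beta|A|-2|E_1^A|-2|E_2^A|-|U^A|.$$
This function is submodular. Let $\mathcal K$ be the class of finite graphs
$A$ with $\delta(B)\ge f(|B|)$ for all $B\subseteq A$. A subset $A$ of a
graph $G$ is {\em closed}, written $A\le G$, if
$\delta(Y)\ge\delta(Y\cap A)$ for all finite $Y\subseteq G$. The relation
$\le$ is transitive, and closed sets are preserved by intersections and
directed unions.

Suppose that all finite subsets of $G$ are in $\mathcal K$. Then $\emptyset$
is closed. A finite $X\subseteq G$ has a finite superset with least $\delta$,
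because $f$ is unbounded. By submodularity this superset is closed, and by
irrationality of $\beta$ it is the least closed superset $\cl(X)$. Since
$f(|\cl(X)|)\le\beta|X|$, its size is bounded in terms of $|X|$, and it is
uniformly definable from $X$. The closure of an infinite set is the union of
the closures of its finite subsets.

\begin{lem}\label{amal}
Let $A\le B_1,B_2\in\mathcal K$. Let $D$ be the free amalgam, that is, the
disjoint union of $B_1$ and $B_2$ over $A$ with no new edges. Then
$B_1,B_2\le D$ and $D\in\mathcal K$.
\end{lem}

{\em Proof.} For $Y\subseteq D$ put $Y_i=Y\cap B_i$. Then
$\delta(Y)-\delta(Y_1)=\delta(Y_2)-\delta(Y\cap A)\ge0$, and symmetrically.
So the $B_i$ are closed. To bound $\delta(Y)$ we may assume that
$k=|Y_2\setminus A|$ satisfies $1\le k\le|Y_1|$. The difference above is
$\beta k-a$ for an integer $a$, so it is at least $k\eta(k)$. Therefore
$\delta(Y)\ge f(|Y_1|)+k\eta(k)\ge f(|Y_1|+k)$. $\square$
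\bigskip

We now define the graphs which will carry labels. For $n\ge1$ let
$\ell=n+5$ and $m=m_n=\ell^2$. Let $j$ be the integer with
$$\ell/3\le(\beta-4)m-j<\ell/3+1 .$$
Then $0<j<m$. The graph $\Gamma_n$ has vertex set $\mathbb Z/m\mathbb Z$,
with $E_1$-edges $(v,v+1)$, $E_2$-edges $(v,v+\ell)$, $V=\{0\}$ and
$$U=\{v:\ \lfloor(v+1)j/m\rfloor>\lfloor vj/m\rfloor\}.$$
Thus $|U|=j$ and $\ell/3\le\delta(\Gamma_n)\le\ell/2$. A {\em copy} of
$\Gamma_n$ in a graph is an embedding of $\Gamma_n$ into it.

\begin{lem}\label{gadget}
(i) $\Gamma_n\in\mathcal K$.

(ii) If a graph is the union of two closed subsets, then each copy of
$\Gamma_n$ in it lies in one of them.

(iii) The only copy of any $\Gamma_k$ in $\Gamma_n$ is the identity of
$\Gamma_n$.
\end{lem}

{\em Proof.} For $W\subseteq\Gamma_n$ let
$\partial W=|(W+1)\setminus W|+|(W+\ell)\setminus W|$. This is the number of
edges leaving $W$, and also the number entering $W$. We claim that
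\begin{equation}\label{iso}
\partial W\ge\sqrt{|W|/8}\qquad\text{if }1\le|W|\le m/2.
\end{equation}
Let $k=\lceil\sqrt{2|W|}\rceil\le\ell$. The $k^2$ residues $s=a+b\ell$ with
$0\le a,b<k$ are distinct, so $\sum_s|(W+s)\cap W|\le|W|^2\le k^2|W|/2$.
Hence for some $s$ we have
$$|W|/2\le|(W+s)\setminus W|\le(k-1)\partial W\le\sqrt{2|W|}\,\partial W,$$
which gives (\ref{iso}).

For an arc $I$ of consecutive residues, $|U\cap I|$ differs from $|I|j/m$ by
less than $1$. A non-empty proper subset $W$ is a disjoint union of at most
$\partial W$ arcs. So $|U\cap W|$ differs from $|W|j/m$ by less than
$\partial W$. There are $2|W|-\partial W$ edges inside $W$ and
$2|W|+\partial W$ edges meeting $W$. With $\gamma=\delta(\Gamma_n)/m$ we get
\begin{equation}\label{two}
\delta(W)>\gamma|W|+\partial W,\qquad
\delta(\Gamma_n)-\delta(\Gamma_n\setminus W)<\gamma|W|-\partial W.
\end{equation}

(i) If $|W|\le m/2$, then $\delta(W)\ge\sqrt{|W|/8}$. If $|W|>m/2$, then
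$\delta(W)\ge\gamma m/2\ge\ell/6$. In both cases
$\delta(W)\ge\sqrt{|W|}/6\ge f(|W|)$.

(ii) One of the two closed sets contains at least half of the copy. Let $W$
be the part of the copy outside it, and suppose $W\ne\emptyset$. Since
$|W|\le\ell^2/2$, we have
$\gamma|W|\le|W|/(2\ell)\le\sqrt{|W|/8}\le\partial W$. By (\ref{two}),
$\delta(\Gamma_n)<\delta(\Gamma_n\setminus W)$, contrary to closedness.

(iii) The image contains an $E_1$-cycle, so it is all of $\Gamma_n$ and
$k=n$. An $E_1$-preserving permutation fixing $0$ is the identity.
$\square$
\bigskip

Let $M$ be a countable $\aleph_0$-categorical structure with non-empty sorts
$S_0,S_1,\dots$. For each $n\ge1$ let $D_n\subseteq S_0^{m_n}$ be a
non-empty $\emptyset$-definable set. A {\em labelling} $\lambda$ of a graph
$A$ assigns an element of $S_0$ to each vertex and an element of $S_n$ to
each copy of $\Gamma_n$. It is subject to one condition: the vertex labels
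of every copy of $\Gamma_n$, listed in order, form a tuple in $D_n$. We
write $\lambda(A)$ for the tuple of all labels on $A$. It is finite when $A$
is finite.

By Lemma \ref{gadget}(ii), a free amalgam over a closed set contains no new
copies of any $\Gamma_n$. So the labelled members of $\mathcal K$, with
label preserving embeddings, have free amalgamation over closed sets. They
form countably many isomorphism types. The usual chain construction gives a
countable labelled graph $Q$, with all finite subsets in $\mathcal K$, such
that
\begin{quote}
(E) if $A\le Q$ is finite and $A\le B$, where $B\in\mathcal K$ is labelled
compatibly with $A$, then $B$ embeds over $A$ onto a closed subset of $Q$.
\end{quote}
Let $M^+$ be the structure consisting of $Q$, $M$ and the labelling maps.
Let $\CC$ be its monster model and $\CC_0$ the part in the sorts of $M$.
Property (E) is a first-order scheme with the labels as variables, so it
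holds in $\CC$. By (E) and Lemma \ref{gadget}(i),(iii), every element of
$S_n$ occurs as a label. So the $S_n$ are imaginary sorts of the structure
induced on $Q$.

\begin{lem}\label{types}
$M^+$ is $\aleph_0$-categorical. Let $A$ be an enumerated closed set of
vertices of $\CC$, and let $c$ be a tuple from $\CC_0$. Then $\tp(A,c)$ is
determined by the graph on $A$ and the type of $(\lambda(A),c)$ in
$\mathrm{Th}(M)$. In particular no new structure is induced on $M$.
\end{lem}

{\em Proof.} First take finite $(A,c)$ and $(A',c')$ in $M^+$ with the same
data. Some $\sigma\in\mathrm{Aut}(M)$ takes $(\lambda(A),c)$ to
$(\lambda(A'),c')$. Since $\sigma$ preserves the $D_n$, the graph $Q$
labelled by $\sigma\lambda$ also satisfies (E). By back-and-forth, the map
$A\to A'$ extends to an isomorphism $(Q,\sigma\lambda)\to(Q,\lambda)$.
Together with $\sigma$ this is an automorphism of $M^+$.

Closures have bounded size and $M$ is $\aleph_0$-categorical. Hence there
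are finitely many orbits in each finite tuple of sorts, and $M^+$ is
$\aleph_0$-categorical. All types of finite tuples are therefore realized in
$M^+$, and the statement passes to $\CC$. An infinite closed set is a
directed union of finite closed sets. $\square$

\begin{lem}\label{galois}
Restriction induces an isomorphism of topological groups from
$\Gal_L(\mathrm{Th}(M^+))$ onto $\Gal_L(\mathrm{Th}(M))$.
\end{lem}

{\em Proof.} Let $q$ and $m$ enumerate $Q$ and $M$. By Lemma \ref{types},
each $m'\equiv m$ in $\CC_0$ extends to some $q'm'\equiv qm$. So the
continuous map $S_{qm}(M^+)\to S_m(M)$ is onto, and is a quotient map. It
remains to prove that the induced homomorphism is injective. We may lift a
chain from $m$ to $gm$ term by term. So it suffices to show the following:
if $q'm'$ and $q''m''$ realize $\tp(qm)$, and $m'\equiv_{M_1}m''$ for a
countable $M_1\prec\CC_0$, then $q'm'$ and $q''m''$ have the same type over
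a model.

Let $A=\cl(q'q'')$, and fix an isomorphism $M\cong M_1$. By (E) and
compactness there is a copy $Q_1$ of $Q$, with labels transported to $M_1$,
such that $A\cup Q_1$ is closed and is the free amalgam of $A$ and $Q_1$
over $\emptyset$. Then $Q_1$ is closed, so $(Q_1,M_1)\prec\CC$ by Lemma
\ref{types}. The sets $q'\cup Q_1$ and $q''\cup Q_1$ are closed and are
isomorphic over $Q_1$ as graphs. By Lemma \ref{gadget}(ii), their labels are
those of $Q_1$, which lie in $M_1$, together with corresponding entries of
$m'$ and $m''$. Lemma \ref{types} gives $q'm'\equiv_{Q_1M_1}q''m''$.
$\square$

\begin{lem}\label{local}
Let $A$ be a closed set of vertices of $\CC$, and $b$ a finite set of
vertices. There is a countable closed $B\supseteq b$, with no edges between
$B\setminus A$ and $A\setminus B$, such that $A'\cup B$ is closed whenever
$A'$ is closed and $A\cap B\subseteq A'\subseteq A$.
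\end{lem}

{\em Proof.} For finite $Y$ and arbitrary $X$, let $\delta(Y/X)$ be the
infimum of $\delta(Y\cup X_0)-\delta(X_0)$ over finite $X_0$ with
$Y\cap X\subseteq X_0\subseteq X$. A set $X$ is closed exactly when all
these values are non-negative. In particular a vertex outside $A$ has
finitely many neighbours in $A$. The function $\delta(\cdot/A)$ is
submodular.

Let $t=\inf\{\delta(Y/A):b\subseteq Y\}\ge0$. Choose $Y_i\supseteq b$ with
$\delta(Y_i/A)\to t$, each minimizing $\delta(\cdot/A)$ among its own
subsets containing $b$. By submodularity,
$\delta(X\cup Y_i/A)\le\delta(X/A)$ for all finite $X\supseteq b$. Hence the
sets $Z_i=Y_1\cup\dots\cup Y_i$ satisfy $\delta(Z_i/A)\to t$. Put
$Z=\bigcup Z_i$. If a finite $Y$ disjoint from $A\cup Z$ had
$\delta(Y/A\cup Z)<0$, then for large $i$ we would have
$$\delta(Y\cup Z_i/A)=\delta(Z_i/A)+\delta(Y/A\cup Z_i)<t.$$
So $A\cup Z$ is closed.

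Let $B$ be the closure of the set consisting of $Z$ and all neighbours in
$A$ of vertices of $Z\setminus A$. It is countable, $A\cup B=A\cup Z$, and
the condition on edges holds. For $A'$ as in the statement and finite
$Y\subseteq A\setminus A'$ we have $\delta(Y/A'\cup B)=\delta(Y/A')\ge0$.
Thus $A'\cup B$ is closed in $A\cup B$, and hence in $\CC$. $\square$

\begin{lem}\label{nip}
If $M$ is NIP, then so is $M^+$. If $M$ is stable, then so is $M^+$.
\end{lem}

{\em Proof.} The $S_n$ are imaginary sorts of $Q$, so we need only consider
tuples of vertices. Assume that $M$ is NIP. Let $(a_i)_{i<\omega_1}$ be an
indiscernible sequence of finite tuples, and let $b$ be a finite tuple. It
is enough to show that $\tp(a_i,b)$ is eventually constant.

Apply Lemma \ref{local} to $A=\cl(a_i:i<\omega_1)$ and $b$. Choose
$i_0<\omega_1$ such that $A_*=\cl(a_i:i<i_0)$ contains $A\cap B$. Since
$A_*$ is algebraic over $(a_i)_{i<i_0}$, the sequence $(a_i)_{i\ge i_0}$ is
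indiscernible over $A_*$. Put $A_i=\cl(A_*a_i)$. By Ramsey's theorem,
compactness and an automorphism over $A_*$, the $A_i$ have enumerations
extending the $a_i$ which form an $A_*$-indiscernible sequence. The
countable tuples $\lambda(A_i)$ then form an indiscernible sequence in
$\CC_0$. By NIP, their type over the countable set $\lambda(B)$ is
eventually constant.

Take $i,i'$ beyond that point. The sets $A_i\cup B$ and $A_{i'}\cup B$ are
closed. The map $A_i\to A_{i'}$ given by the enumerations, together with the
identity on $B$, is a graph isomorphism between them. By Lemma
\ref{gadget}(ii), all labels on $A_i\cup B$ occur in $\lambda(A_i)$ or
$\lambda(B)$, and likewise for $i'$. So $a_ib\equiv a_{i'}b$ by Lemma
\ref{types}.

Now assume that $M$ is stable, and let $(A,M')\prec\CC$ have size
$2^{\aleph_0}$. Given $b$, take $B$ from Lemma \ref{local}. In the same way,
$\tp(b/AM')$ is determined by the countable set $A\cap B$, the enumerated
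graph $B$ over it, and the type of $\lambda(B)$ over $M'$ in
$\mathrm{Th}(M)$. There are at most $2^{\aleph_0}$ possibilities, so $M^+$
is stable. $\square$
\bigskip

Let $L$ be the one-sorted language $\{E_1,E_2,U,V,\sim\}$, where $\sim$ is
binary.

\begin{thm}\label{transfer}
For every many-sorted $\aleph_0$-categorical theory $T$ there is an
$\aleph_0$-categorical $L$-theory $T^*$ which interprets $T$, inducing no
new structure on it, and satisfies $\Gal_L(T^*)\cong\Gal_L(T)$. If $T$ is
NIP or stable, then so is $T^*$.
\end{thm}

{\em Proof.} We use the construction twice. First let $S_1,S_2,\dots$ be the
sorts of the countable model of $T$, padded with one-point sorts if
necessary. Let $S_0$ be a one-point sort and $D_n=S_0^{m_n}$. Let $M_1$ be
the resulting $Q$, equipped with all $\emptyset$-definable relations. This
is a one-sorted structure in a countable language.

Next let $S_0=M_1$, and let the other sorts be one-point sets. List the
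non-empty $\emptyset$-definable relations of $M_1$ as
$\varphi_1,\varphi_2,\dots$, with repetitions, so that $\varphi_n$ has arity
$k_n\le m_n$. Put $D_n=\varphi_n\times S_0^{m_n-k_n}$. On the new $Q$ define
$x\sim y$ by $\lambda(x)=\lambda(y)$, so that $Q/{\sim}$ is identified with
$M_1$. We claim that $\varphi_n(\lambda(x_0),\dots,\lambda(x_{k_n-1}))$
holds if and only if there is a copy $\gamma$ of $\Gamma_n$ with
$\gamma(i)\sim x_i$ for all $i<k_n$. The implication from right to left is
the condition on labellings. Conversely, by Lemma \ref{gadget}(iii) any
tuple in $D_n$ gives a labelling of $\Gamma_n$, and (E) embeds this labelled
graph in $Q$.

So the new $M^+$ arises from the $L$-structure $Q$ by adding imaginary sorts
and definable relations. Let $T^*$ be the theory of this $L$-structure.
Lemmas \ref{types}, \ref{galois} and \ref{nip}, applied at both steps, give
the assertions. $\square$

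\begin{thm}\label{main}
There is an $\aleph_0$-categorical NIP theory in the finite relational
language $L$ which is not G-compact. More precisely, let $C_n$ be a normal
subset of a finite group $F_n$, for $n\ge1$. Then some $\aleph_0$-categorical
NIP $L$-theory has Lascar group
$$\prod_nF_n\Big/\bigcup_k\prod_nC_n^k .$$
It is G-compact if and only if there is $k$ with $C_n^k=\langle C_n\rangle$
for all $n$.
\end{thm}

{\em Proof.} Apply Theorem \ref{transfer} to the theory of Proposition
\ref{prod}. The closure of $N=\bigcup_k\prod_nC_n^k$ is
$\prod_n\langle C_n\rangle$. If $k$ exists as stated, then $N$ is closed.
Otherwise there are distinct indices $n_k$ and elements
$a_{n_k}\in\langle C_{n_k}\rangle\setminus C_{n_k}^k$. With $1$ in the
remaining coordinates they give a point of $\overline N\setminus N$, so the
quotient is not Hausdorff. This happens, for instance, when
$F_n=\mathrm{Sym}(n)$ and $C_n$ consists of the identity and the
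transpositions. $\square$
\bigskip

In the last example $\Gal_{KP}$ is trivial, while $\Gal_L$ maps onto every
metric ultraproduct of the groups $\mathrm{Sym}(n)$ along a non-principal
ultrafilter.

\section{Countable theories}

We now give up $\aleph_0$-categoricity. Fix a compact metrizable group $K$
and an $F_\sigma$ normal subgroup $N$. The first lemma is a case of a result
of Fujita and Shakhmatov \cite{fs}; we include the short proof.

\begin{lem}\label{gen}
$N=\langle C\rangle$ for some compact normal subset $C$ of $K$.
\end{lem}

{\em Proof.} Write $N=\bigcup_{n\ge0}H_n$ with $H_n$ compact. Take a
bi-invariant metric of diameter at most $1$, and let $O_n$ be the closed
ball of radius $2^{-n}$ about $1$. Choose finite $Z_n\subseteq N\cap O_n$
with $N\cap O_n\subseteq Z_nO_{n+1}$. By induction,
$N\subseteq Z_0\cdots Z_{n-1}O_n$. The compact set
$H_n'=O_n\cap(Z_0\cdots Z_{n-1})^{-1}H_n$ lies in $N$, and
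$H_n\subseteq Z_0\cdots Z_{n-1}H_n'$. So $\{1\}\cup\bigcup_n(Z_n\cup H'_n)$
is compact and generates $N$. Close it under inverses and conjugation.
$\square$
\bigskip

By the Peter--Weyl theorem, $K$ is an inverse limit of compact groups
$K_1,K_2,\dots$ of real orthogonal matrices, where
$\pi:K_{n+1}\to K_n$ takes the upper left block. Such groups are real
algebraic. We measure distances by the operator norm. Choose a finite
$4^{-n}$-dense subset of the image of $C$ in $K_n$. Let $C_n\subseteq K_n$
consist of the elements within distance $2\cdot4^{-n}$ of a conjugate of one
of these points or of its inverse. Then $C_n$ is compact, normal and
semialgebraic. It lies between the $4^{-n}$-neighbourhood and the
$2\cdot4^{-n}$-neighbourhood of the image of $C$. In particular
$\pi(C_{n+1})\subseteq C_n$.

Let $R\subseteq\mathbb R$ be a countable real closed field over which all
these data are defined, and name all its elements. For a saturated
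$R^*\succ R$ put $K^*=\varprojlim K_n(R^*)$. The standard part map
$\st:K^*\to K$ is a surjective homomorphism, and the choice of the $C_n$
gives
\begin{equation}\label{std}
\st(a)\in C\iff a_n\in C_n(R^*)\text{ for all }n.
\end{equation}

A {\em system} over a real closed field $R'\supseteq R$ consists of $R'$ and
$(K_n(R'),C_n(R'))$-bundles $(X_n,h_n)$, with maps $\rho:X_{n+1}\to X_n$. We
require that $\rho(ua)=\rho(u)\pi(a)$, that
$h_n(\rho u,\rho v)=\pi h_{n+1}(u,v)$, and that $\rho$ induce an embedding
of the tree sets of fibres. We regard these tree sets as a chain
$P_1\supseteq P_2\supseteq\cdots$. A subset of $P_1$ is identified with the
subsystem lying over it. A system is a structure with one sort for the field
and one for each $X_n$. An {\em $r$-system} has only the first $r$ bundles,
and its language is $L_r$.

Fix $r\in\{1,2,\dots,\infty\}$. The {\em level} of $x\in P_1$ is
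$\sup\{n\le r:x\in P_n\}$. For finite $A\subseteq P_1$, the {\em level} of
an edge of $t(A)$ is the largest $n$ such that $A$ has points of level at
least $n$ on both sides of it. We call $A$ {\em $r$-closed} in
$B\supseteq A$, and write $A\le_rB$, if $A$ has two points of level $r$ and
each $x\in B\setminus A$ is attached to an edge of $t(A)$ whose level is at
least that of $x$. For finite $r$ this is a first-order condition, and it
follows from $\infty$-closedness.

The relation $\le_r$ is transitive. Indeed, let $A\le_rB$ with $B$ finite.
An edge $e'$ of $t(B)$ either lies on an edge $e$ of $t(A)$, or has on one
side only points attached to a single edge $e$ of $t(A)$. In both cases the
level of $e'$ is at most that of $e$. In the second case this is immediate.
In the first, the level of any point of $B$ on a given side of $e'$ is at
most that of some point of $A$ on the same side of $e$. Transitivity
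follows, since a point attached to $e'$ is attached to $e$.

Let $e$ be an edge of $t(A)$ of level at least $n$, where $n$ is finite.
Take $y,z\in X_n$ over points of $A$ on different sides of $e$, and take
$a,b\in K_n(R')$ with $ab\,h_n(z,y)\in C_n(R')$. Apply Lemma \ref{ext} to
these data and to their images in $X_{n-1},\dots,X_1$. By (\ref{forced}) the
resulting bundles are compatible. So the data determine a unique extension
of $A$ by a point of level $n$ attached to $e$. We call it an
{\em admissible extension}.

\begin{lem}\label{model}
There is a countable system $M$ over $R$, with a point of level $\infty$,
such that:

(i) for finite $r$, every admissible extension of an $r$-closed
$A\subseteq M$ is realized by a point $x$ with $A\cup\{x\}\le_rM$;

(ii) for each $x\in P_1\setminus P_n$ there are distinct $y,z\in P_n$ such
that no $w\in P_n$ satisfies $xw|yz$.
\end{lem}

{\em Proof.} We build $M$ as the union of a $\le_\infty$-chain of finite
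systems $B_i$, starting with two points of level $\infty$. There are
countably many tasks of the form (i), and we treat each at some stage $i$
with $A\le_rB_i$. Attach $x$, with level exactly $n$ and the given
$y,z,a,b$, to an edge of $t(B_i)$ lying on $e$. That edge separates $y$ from
$z$, so $B_i\le_\infty B_{i+1}=B_i\cup\{x\}$. Each point of $B_i\setminus A$
is attached in $t(A\cup\{x\})$ to its old edge or to a half of it. Hence
$A\cup\{x\}\le_rB_{i+1}$, and (i) follows by transitivity.

For (ii), let $x\in B_i$. The path from $x$ to the subtree spanned by
$B_i\cap P_n$ ends at a vertex of some path $[y,z]$ with
$y,z\in B_i\cap P_n$. The branch at this vertex containing $x$ has no leaves
in $P_n$, so its edges have level less than $n$. As $B_i\le_\infty M$, no
point of $P_n$ is attached to them. $\square$
\bigskip

Let $T=\mathrm{Th}(M)$, and let $R^*$ be the field of its monster model
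$\CC$. Both properties of Lemma \ref{model} are first-order and so hold in
$\CC$. A {\em frame} of a finite $r$-system is a choice of one point of
$X_n$ over each $x$, where $n$ is the level of $x$. Its {\em values} are the
values of the functions $h_k$ on the chosen points and their images under
$\rho$.

\begin{lem}\label{frames}
Let $r$ be finite.

(i) Every finite subset of $P_1(\CC)$ lies in a finite $r$-closed set.

(ii) If $A\le_r\CC$ and $A\le_rB$, where $B$ is a finite $r$-system over
$R^*$, then $B$ embeds over $A$ onto an $r$-closed subset of $\CC$.

(iii) Let $u$ be a frame of an $r$-closed subset of $\CC$, and let $c$ be a
finite tuple from $R^*$. The $L_r$-type of $(u,c)$ is determined by the
tree, the levels, and the type in $R^*$ of the values of $u$ together with
$c$.
\end{lem}

{\em Proof.} (i) Add two points of level $r$. Then, for $n=2,\dots,r$ in
turn, add a pair $y,z$ from Lemma \ref{model}(ii) for each $x\notin P_n$
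already present. Suppose that some $w\in P_n$, with $n\le r$, is attached to
an edge of level less than $n$. One side of this edge contains no point of
$P_n$; take $x$ on that side. It was present at step $n$, and its pair $y,z$
lies on the other side. Then $xw|yz$, a contradiction.

(ii) Add the points of $B\setminus A$ in order of non-increasing level. When
$x$ is added, the edge to which it is attached either lies on an edge of
$t(A)$ whose level is at least that of $x$, or separates $A$ from a point
added earlier. So each step is an admissible extension, and Lemma
\ref{model}(i) applies.

(iii) We check that matching pairs $(u,c)$ with the same data gives a
back-and-forth system. The data determine the atomic formulas. A new field
element is matched by saturation of $R^*$. Given a new point of some $X_k$,
use (i) to extend the given $r$-closed set to an $r$-closed set $B$
containing its fibre, and extend the frame. The new point has the form $va$,
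where $v$ is a frame point or an image of one, and $a\in K_k(R^*)$. Match
$a$ and the new values by saturation. The matched values define an
$r$-system on the other side, and (ii) embeds it. $\square$

\begin{thm}\label{all}
A topological group is isomorphic to the Lascar group of a countable theory
if and only if it is the quotient of a compact metrizable group by an
$F_\sigma$ normal subgroup.
\end{thm}

{\em Proof.} The direction from left to right is the main theorem of
\cite{kr}. For the converse we show that $\Gal_L(T)\cong K/N$. Let $p$ be
the type of a sequence $u=(u_n)$ with $u_n\in X_n$ and $\rho u_{n+1}=u_n$.
Any two points of level $r$ form an $r$-closed set, and any $u_r$ belongs to
a frame of such a pair with $h_r=1$. So $p$ is complete by Lemma
\ref{frames}(iii). For $u,v\models p$ put
$$h^*(u,v)=(h_n(u_n,v_n))_n\in K^*,\qquad h(u,v)=\st(h^*(u,v)).$$
Then $h(u,v)$ is a continuous function of $\tp(u,v)$. We verify the
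conditions of Lemma \ref{crit}. Condition (a) follows from (B1), (B2) and
(\ref{std}). For (b), take $w=ua^*$ with $\st(a^*)=a$.

(c) Let $g$ fix $u\models p$. Since $p$ is complete and realized in $M$, we
may assume that $u$ lies in $M$. We first find $M'\equiv_uM$ which, in every
bundle, is apart over $u$ from the subsystem generated by $M\cup gM$. By
compactness it is enough to do this for finite $r$-closed sets
$D\subseteq\CC$ and $A\subseteq M$ containing the point under $u$. Form the
$r$-system in which $D$ and a copy of $A$ are apart over $u$ in each bundle.
The bundles are compatible by (\ref{apart}). Each of the two parts is
$r$-closed in it, because the other part is attached to the edge at $u$,
which has level $r$. By Lemma \ref{frames}(ii),(iii) it embeds over $D$, and
the copy of $A$ has the required $L_r$-type over $u$.

Now let $A\subseteq M$ and $A'\subseteq M'$ be $r$-closed and contain the
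point under $u$. Every edge of $t(A\cup A')$ lies on an edge of $t(A)$ or
$t(A')$ of the same level. So $A\cup A'$ is $r$-closed, and similarly
$gA\cup A'$ is $r$-closed. Take frames inside $M$ and $M'$. Their values lie
in $R$, which $g$ fixes. By (\ref{apart}), the corresponding frames of
$A\cup A'$ and $gA\cup A'$ have equal values. By Lemma \ref{frames}(iii), an
enumeration $m$ of $M$ therefore satisfies $m\equiv_{M'}gm$. Thus $g$ is
Lascar strong.

(d) Let $h(u,v)\in C$. By (\ref{std}), $h_n(u_n,v_n)\in C_n(R^*)$ for all
$n$. Suppose that $u$ and $v$ lie over different points. Lemma
\ref{model}(i) and compactness give $z\models p$ over a third point with
$h^*(z,u)=h^*(z,v)=1$. Then $u\equiv_zv$ by Lemma \ref{frames}(iii), and (c)
applies. If $u$ and $v$ lie over the same point, pass through some
$w\models p$ over another point with $h^*(u,w)=1$.

Lemmas \ref{crit} and \ref{gen} now give
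$\Gal_L(T)\cong K/\langle C\rangle=K/N$. $\square$
\bigskip

The continuous surjection $S_m(M)\to K$ in Lemma \ref{crit} has a Borel
section when $K$ is metrizable. So our theories also realize the Borel
cardinality of $K/N$, in the sense of \cite{kps}. For example, the quotient
of $(\mathbb Z/2\mathbb Z)^\omega$ by any $F_\sigma$ ideal on $\omega$
occurs.

Our proofs also measure Lascar distances. In $T(F,C)$, if $h(u,v)\in C^k$,
then $d(u,v)\le2k$; and if $d(u,v)\le k$ with $k\ge1$, then
$h(u,v)\in C^{2k-1}$. Thus the Lascar strong types of points have diameter
comparable to the diameter of $\langle C\rangle$ in the word metric. In
Theorem \ref{main} these diameters are finite, and they are unbounded
exactly when G-compactness fails.

We do not know exactly which groups of Theorem \ref{all} occur for
$\aleph_0$-categorical theories. Nor do we know whether a theory with
quantifier elimination in a finite relational language can fail to be
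G-compact.

\end{document}
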